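\documentclass{amsart}

\let\hat=\widehat
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Improved resultant criteria for curves]
      {Improved resultant criteria for\\ curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the real Weil polynomial of a curve over $\F_q$ is a product of
coprime factors of degrees $g_1$ and $g_2$. Serre showed that the resultant
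of the factors cannot be $\pm1$, and Howe and Lauter showed that the curve is
a double cover if a related invariant is equal to $2$. We obtain a conclusion
for every value $\pm R$ of the resultant: for some integer $d$ with
$d^{g_1}\mid R$, the curve has a degree-$d$ map to a curve of genus at most
$g_1-1+R/d^{g_1}$. This bound is attained. We also show that $R$ is
exponentially large in $\min(g_1,g_2)$ if the curve has bounded gonality, or
if the characteristic is large compared to the genus. These results come from
lower bounds on the degree of an abelian subvariety of a Jacobian, and the
bounds hold in characteristic $0$ as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

One way to show that no genus-$g$ curve over $\F_q$ has $N$ points is to list
the isogeny classes that could contain the Jacobian of such a curve, and then
to rule them out one at a time. The main tools for the second step apply to
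isogeny classes that are close to being products.

Let $A_1$ and $A_2$ be nonzero abelian varieties over $\F_q$ with no common
isogeny factor. Let $g_1$ and $g_2$ be their dimensions and let $h_1$ and
$h_2$ be their real Weil polynomials. Every element of the ring $\Z[F,V]$
generated by Frobenius and Verschiebung has a minimal polynomial on $A_1$ and
a minimal polynomial on $A_2$. Howe and Lauter~\cite{HL03} define
$s=s(A_1,A_2)$ to be the greatest common divisor of the resultants of all such
pairs of polynomials. Their main theorem~\cite[Thm.~1]{HL03} has two parts. If
$s=1$, then $A_1\times A_2$ is not isogenous to a Jacobian; this is a form of
a criterion of Serre~\cite{Serre}. If $s=2$, then a curve whose Jacobian is
isogenous to $A_1\times A_2$ is a double cover of a curve whose Jacobian is
isogenous to one of the factors. They leave open whether anything comparable
holds when $s>2$. In~\cite{HL12} they replace $s$ with a divisor of $s$, the
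\emph{gluing exponent}, and they treat larger values when one factor is a
power of an elliptic curve. For general factors the conclusions are still
confined to the values $1$ and $2$.

In this paper we give a criterion that applies to every value of $s$ and to
arbitrary factors. Write $\rad h$ for the product of the distinct irreducible
factors of a polynomial $h$, and set
$$t=t(A_1,A_2)=\gcd\bigl(\Res(h_1,\rad h_2),\ \Res(\rad h_1,h_2),\
   s^{\min(g_1,g_2)}\bigr).$$
In particular, $t$ divides the resultant of $h_1$ and $h_2$.

\begin{thm}
\label{T-cover}
Let $C$ be a curve over $\F_q$ whose Jacobian is isogenous to $A_1\times A_2$.
Then there is a map from $C$ to a curve $D$ over $\F_q$, of some degree
$d\ge1$, with the following properties.
\begin{itemize}
\item[(a)] We have $d\mid s$ and $d^{g_1}\mid t$.
\item[(b)] The variety $A_1$ is an isogeny factor of $\Jac D$.
\item[(c)] The genus of $D$ is at most $g_1-1+t/d^{g_1}$.
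\end{itemize}
In particular, $d>1$ whenever $g_2\ge t$, and we always have
$t\ge\min(2^{g_1},g_2+1)$.
\end{thm}

Serre's criterion is the statement that $t>1$. Theorem~\ref{T-cover} shows that
$t>\min(g_1,g_2)$. Our second theorem gives conditions under which $t$ must be
exponentially large.

\begin{thm}
\label{T-exponential}
Let $C$ be a genus-$g$ curve over $\F_q$ whose Jacobian is isogenous to
$A_1\times A_2$. Let $n=\min(g_1,g_2)$ and let $p$ be the characteristic.
\begin{itemize}
\item[(a)] If $C$ has a degree-$c$ map to $\PP^1$ over $\overline{\F}_q$, then
           $t\ge 2^{n/c}$.
\item[(b)] If $p>24gn$, then $t\ge 2^{n/20}$.
\end{itemize}
\end{thm}

The divisibility condition in Theorem~\ref{T-cover} often forces $d$ to be $1$.

\begin{cor}
\label{C-powerfree}
If $g_2\ge t$ and $t$ is not divisible by the $g_1$-th power of a prime, then
$A_1\times A_2$ is not isogenous to a Jacobian.
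\end{cor}

For curves with many points, the real Weil polynomial is typically divisible
by a high power of $x+m$, where $m=\lfloor2\sqrt q\rfloor$. In that situation
we obtain a bound on the genus.

\begin{cor}
\label{C-manypoints}
Let $C$ be a curve over $\F_q$ with real Weil polynomial $(x+m)^{g-n}H$, where
$0<n<g$ and where $R=|H(-m)|$ is nonzero. Write $\#C(\F_q)=q+1+gm-\delta$. Then
there is a positive integer $d$ with $d^n\mid R$ such that
$$g\le d(n-1)+\frac{R}{d^{n-1}}+\frac{(d-1)(q+1-\delta)}{m}.$$
\end{cor}

For $n=1$ and $d=R$ this is the bound of~\cite[Cor.~14]{HL03}. When $R$ is free
of $n$-th powers it says that $g\le n+R-1$, whatever the value of $q$.

Both of our theorems come from geometry. If $A_1$ and $A_2$ are complementary
abelian subvarieties of a Jacobian, then the group scheme $A_1\cap A_2$ has
rank $\chi^2$ for a positive integer $\chi$, which we call the \emph{gluing
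number}. Over a finite field $\chi$ divides $t$, and what we really bound is
$\chi$.

\begin{thm}
\label{T-geometric}
Let $C$ be a genus-$g$ curve over an algebraically closed field of
characteristic $p\ge0$. Let $A_1$ and $A_2$ be nonzero complementary abelian
subvarieties of $\Jac C$, with dimensions $g_1$ and $g_2$ and gluing number
$\chi$. Let $n=\min(g_1,g_2)$.
\begin{itemize}
\item[(a)] We have $\chi\ge\min(2^{g_1},g_2+1)$.
\item[(b)] If $C$ has a degree-$c$ map to $\PP^1$, then $\chi\ge2^{n/c}$.
\item[(c)] If $p=0$ or $p>24gn$, then $\chi\ge2^{n/20}$.
\end{itemize}
\end{thm}

A tamely ramified double cover of a genus-$g_1$ curve, with at least one branch
point, gives a pair with $\chi=2^{g_1}$, and every $g_2\ge g_1$ arises in this
way. So part (a) is sharp whenever $g_2\ge2^{g_1}-1$, and exponential growth is
the most one can ask for in part (c). We expect that $\chi\ge2^{g_1}$ whenever
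$g_1<g_2$, in every characteristic. We have not been able to prove this, nor to
remove the hypothesis on $p$ from part (c).

The closest geometric results that we know of depend on the exponent of
$A_1\cap A_2$ and not on its rank. Debarre~\cite[Thm.~5.1]{Debarre94} bounds the
genus of a curve in a separably polarized abelian variety in terms of its
degree; see also~\cite{PP}. When $p\nmid s$ and $g_1>1$, his bound shows that
$d>1$ in Theorem~\ref{T-cover} once $g$ is larger than about $2s^2g_1$. This
can be better than our threshold when $t$ is close to $s^{g_1}$, but it gives
no information when $g_1=g_2$, and it does not bound $\min(g_1,g_2)$.
Bor\'owka~\cite[\S3]{Borowka} uses Torelli's theorem to exclude certain gluings
of exponent $2$. We also note that Theorem~\ref{T-cover} recovers the double
cover of Howe and Lauter when $s=2$ and $g_2\ge t$, but it does not replace
their argument in the remaining cases with $s=2$.

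In Section~\ref{S-gluing} we collect the basic properties of gluing numbers. In
Section~\ref{S-adjunction} we prove Theorem~\ref{T-cover} and its corollaries by
applying the adjunction formula to a sum of copies of the curve. In
Section~\ref{S-theta} we show that a very special line bundle on $C$ forces
$\chi$ to be large. In Section~\ref{S-normal} we show that the absence of such
line bundles also forces $\chi$ to be large, and this completes the proofs of
Theorems~\ref{T-exponential} and~\ref{T-geometric}. In Section~\ref{S-examples}
we give an example where Theorem~\ref{T-cover}(c) is an equality, and we exclude
two candidate Weil polynomials for a genus-$12$ curve over $\F_2$ with $15$
points.

\subsubsection*{Notation}
Curves are smooth, projective, and geometrically irreducible. The \emph{real
Weil polynomial} of a $g$-dimensional abelian variety over $\F_q$ is the
polynomial $h$ for which Frobenius has characteristic polynomial
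$x^gh(x+q/x)$. The endomorphism $F+V$ then has characteristic polynomial $h^2$
and minimal polynomial $\rad h$. Unless we mention a finite field, we work over
an algebraically closed field $k$. We write $g$ for the genus of $C$, $J$ for
its Jacobian, $\Omega$ for its canonical bundle, and $C^{(j)}$ for its $j$-th
symmetric power. The class of the theta divisor is $\theta$, and we use it to
identify $J$ with its dual. The symbol $\equiv$ denotes numerical equivalence.

\section{Gluing numbers}
\label{S-gluing}

Let $f$ be a map from $C$ to an abelian variety $B$ of dimension $n>0$, and let
$\pi\colon J\to B$ be the induced homomorphism. We say that $f$ is
\emph{nondegenerate} if pullback by $f$ is injective on regular $1$-forms. In
that case we let $\calV\subseteq H^0(C,\Omega)$ be the $n$-dimensional space of
pulled-back forms. The map $\pi$ is then surjective, so the dual map
$\hat\pi\colon\hat B\to J$ is finite, and $\lambda_f=\pi\hat\pi$ is the
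polarization of $\hat B$ defined by $\hat\pi^*\theta$. We let $\chi(f)$ be the
positive integer whose square is the degree of $\lambda_f$.

For example, let $A_2$ be a proper abelian subvariety of $J$, let $B=J/A_2$, and
let $f$ be an Abel--Jacobi map followed by the projection. This $f$ is
nondegenerate because $\pi$ is smooth. Since $\ker\pi$ is an abelian variety,
$\hat\pi$ is an embedding; its image $A_1$ is the \emph{complement} of $A_2$.
The complement of $A_1$ is $A_2$, and $\theta$ pulls back to a product
polarization on $A_1\times A_2$. We have $\ker\lambda_f=A_1\cap A_2$, so
$\chi(f)$ is the gluing number of $A_1$ and $A_2$.

\begin{lem}
\label{L-divides}
Let $C$ be a curve over $\F_q$ whose Jacobian is isogenous to $A_1\times A_2$,
as in the introduction. Then $J$ has complementary abelian subvarieties $A_1'$
and $A_2'$ over $\F_q$ that are isogenous to $A_1$ and $A_2$. The group scheme
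$\Delta=A_1'\cap A_2'$ is killed by $s$, and the gluing number $\chi$ divides
$t$.
\end{lem}

\begin{proof}
Let $A_2'$ be the image of $A_2$ under an isogeny $A_1\times A_2\to J$, and let
$A_1'$ be its complement. We argue as in~\cite[Lem.~7]{HL03}. If
$\alpha\in\Z[F,V]$ has minimal polynomials $m_1$ and $m_2$ on the two factors,
then $m_1(\alpha)$ and $m_2(\alpha)$ both kill $\Delta$, and hence so does
$\Res(m_1,m_2)$. Thus $s$ kills $\Delta$, and $\chi^2$ divides both $s^{2g_1}$
and $s^{2g_2}$.

The endomorphism $(\rad h_2)(F+V)$ of $J$ vanishes on $A_2'$. On $A_1'$ it is an
isogeny of degree $\Res(h_1,\rad h_2)^2$ whose kernel contains $\Delta$.
Therefore $\chi$ divides $\Res(h_1,\rad h_2)$, and by symmetry it divides
$\Res(\rad h_1,h_2)$.
\end{proof}

\begin{lem}
\label{L-scaling}
Let $f\colon C\to B$ be nondegenerate. Suppose $\varphi\colon C\to C'$ is a map
of curves of degree $d$, $\psi\colon B\to B'$ is an \'etale isogeny, and
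$f'\colon C'\to B'$ satisfies $f'\varphi=\psi f$. Then $f'$ is nondegenerate, and
$$\psi\lambda_f\hat\psi=d\lambda_{f'}\qquad\text{and}\qquad
  (\deg\psi)\,\chi(f)=d^n\chi(f').$$
\end{lem}

\begin{proof}
The map $\varphi^*f'^*=f^*\psi^*$ is injective on regular $1$-forms, so $f'^*$ is
too. We have $\psi\pi=\pi'\varphi_*$, the dual of $\varphi_*$ is $\varphi^*$, and
$\varphi_*\varphi^*=d$. This gives the first equality, and taking degrees gives
the second.
\end{proof}

Let $W_j$ be the image of $C^{(j)}$ in $J$. For $j\le g$ the map $C^{(j)}\to W_j$
is birational, and Poincar\'e's formula says that
$W_j\equiv\theta^{g-j}/(g-j)!$; see~\cite{Mattuck} for arbitrary characteristic.

\begin{lem}
\label{L-numbers}
If $f\colon C\to B$ is nondegenerate, then there is an ample $\Q$-divisor class
$\ell$ on $B$ such that
$$\ell^n=\frac{n!}{\chi(f)}\qquad\text{and}\qquad
  \theta^{g-i}\cdot(\pi^*\ell)^i=\frac{(g-i)!\,n!}{(n-i)!}
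  \quad\text{for $0\le i\le n$.}$$
In particular, $f^*\ell$ has degree $n$.
\end{lem}

\begin{proof}
Let $\ell$ be the $\Q$-divisor class with $\lambda_f^*\ell\equiv\hat\pi^*\theta$.
The first equality holds because $(\hat\pi^*\theta)^n=n!\,\chi(f)$ and
$\deg\lambda_f=\chi(f)^2$.

The class $\ell$ corresponds to the quasi-isogeny $\lambda_f^{-1}$ from $B$ to
$\hat B$. Therefore $\pi^*\ell$ corresponds to
$\varepsilon=\hat\pi\lambda_f^{-1}\pi$, which is an idempotent in the
endomorphism algebra of $J$ with $n$-dimensional image. By Riemann--Roch, for
rational $z\ge0$ we have
$$(\theta+z\pi^*\ell)^g=g!\,\deg(1+z\varepsilon)^{1/2}=g!\,(1+z)^n.$$
Comparing the coefficients of $z^i$ gives the second equality. The last
statement is the case $i=1$.
\end{proof}

\section{An adjunction argument}
\label{S-adjunction}

For a curve on an abelian surface, the adjunction formula says that the
arithmetic genus is $\chi+1$. The key to Theorem~\ref{T-cover} is the following
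extension of this fact to higher dimensions.

\begin{prop}
\label{P-adjunction}
If $f\colon C\to B$ is nondegenerate and is birational onto its image, then
$g\le n-1+\chi(f)$.
\end{prop}

We will apply adjunction to the sum of $n-1$ copies of $f(C)$, so we need to
know when this sum is birational to $C^{(n-1)}$. In characteristic $0$,
statements of this kind are proved using the Gauss map and the trisecant lemma,
as in~\cite{Debarre95}. The trisecant lemma can fail in characteristic $p$, so
we use a different argument.

\begin{lem}
\label{L-birational}
Let $f$ be as in Proposition~{\rm\ref{P-adjunction}}, with $n\ge2$. Suppose that
$f(C)+b\ne f(C)$ for every nonzero $b\in B(k)$. Then the sum map
$\sigma\colon C^{(n-1)}\to B$ is birational onto its image.
\end{lem}

\begin{proof}
Call a set of points of $C$ \emph{independent} if it imposes independent
conditions on $\calV$. The independent sets of size $n-1$ form a nonempty open
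subset $U$ of $C^{(n-1)}$. At a reduced divisor $E$, the cotangent map of
$\sigma$ is the evaluation map $\calV\to\Omega|_E$, so $\sigma$ is unramified on
$U$. Hence the image $Y$ of $\sigma$ is a divisor, and $C^{(n-1)}\to Y$ is
generically finite and separable. Suppose its degree is greater than $1$.

For $E\in U$ there is a nonzero form $\omega_E\in\calV$, unique up to scalars,
that vanishes on $E$. If $Y$ is smooth at $\sigma(E)$, then $\omega_E$ is the
equation of the tangent space to $Y$ there, so it depends only on $\sigma(E)$.
The map $E\mapsto\omega_E$ from $U$ to $\PP(\calV)$ has finite fibers, so it is
dominant.

Let $\omega$ be a generic point of $\PP(\calV)$, defined over an algebraically
closed extension $K$ of $k$. Let $S\subset C(K)$ be the set of zeros of $\omega$
that are not base points of $\calV$. No point of $S$ lies in $C(k)$. Call an
independent subset of $S$ of size $n-1$ a \emph{basis}. The bases are exactly
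the $E\in U(K)$ with $\omega_E=\omega$, so bases exist, and each one is a generic
point of $C^{(n-1)}$. By the preceding paragraph, for every basis $E$ there is a
basis $E'\ne E$ with $\sigma(E')=\sigma(E)$.

Suppose $x$ and $y$ are points of $S$ for which $b=f(x)-f(y)$ is torsion. Then
$b\in B(k)$, and the irreducible curves $f(C)$ and $f(C)+b$ share a point that is
not defined over $k$. So the two curves are equal, and $b=0$. Since $f$ is
birational onto its image, $x=y$. It follows that there is a homomorphism
$w\colon B(K)\to\Q$ such that the weights $w(f(x))$, for $x\in S$, are distinct.

Choose a basis $E$ of largest total weight, and a basis $E'\neq E$ with
$\sigma(E')=\sigma(E)$. The two have the same total weight. Let $x$ be the
heaviest point that lies in exactly one of them, say in $E$. By the exchange
lemma of linear algebra, we can replace some point of $E'\setminus E$ with $x$
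and turn $E'$ into another basis. The new basis is heavier than $E$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{P-adjunction}}]
If $n=1$ then $f$ is an isomorphism and there is nothing to prove, so assume
$n\ge2$. Let $G$ be the group of $b\in B(k)$ with $f(C)+b=f(C)$. This group is
finite, because $f(C)$ is not a translate of an elliptic curve.

First suppose $G$ is trivial. Let $X=C^{(n-1)}$ and $Y=\sigma(X)$, and let $\ell$
be as in Lemma~\ref{L-numbers}. The dualizing sheaf of $Y$ is $\calO_Y(Y)$. By
Lemma~\ref{L-birational}, the map $X\to Y$ is the normalization away from a
subset of codimension at least $2$ in $Y$. Thus $\sigma^*Y-K_X$ is linearly
equivalent to the conductor, which is effective, plus a divisor whose components
are contracted by $\sigma$. Intersecting with $(\sigma^*\ell)^{n-2}$ and applying
the Hodge index theorem, we get
\begin{equation}
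\label{EQ-adjunction}
K_X\cdot(\sigma^*\ell)^{n-2}\le Y^2\cdot\ell^{n-2}
  \le\frac{(Y\cdot\ell^{n-1})^2}{\ell^n}=n!\,\chi(f).
\end{equation}
The last step uses Lemma~\ref{L-numbers}, which shows that
$Y\cdot\ell^{n-1}=W_{n-1}\cdot(\pi^*\ell)^{n-1}=n!$.

Let $\xi$ be the class of the divisor $P+C^{(j-1)}$ on $C^{(j)}$, where $P$ is a
point. We have the standard formula $K_{C^{(j)}}\equiv\theta+(g-j-1)\xi$.
(Indeed, on $C^j$ the classes $K_{C^{(j)}}$ and $\theta$ pull back to
$(2g-2)\xi-\Gamma$ and $(g+j-1)\xi-\Gamma$, where $\Gamma$ is the sum of the
diagonals.) Taking $j=n-1$ and using Lemma~\ref{L-numbers} again, we find that
\begin{align*}
K_X\cdot(\sigma^*\ell)^{n-2}
 &=\theta\cdot W_{n-1}\cdot(\pi^*\ell)^{n-2}+(g-n)\,W_{n-2}\cdot(\pi^*\ell)^{n-2}\\
 &=(g-n+2)\frac{n!}{2}+(g-n)\frac{n!}{2}=(g-n+1)\,n!.
\end{align*}
Together with~\eqref{EQ-adjunction}, this proves the proposition when $G$ is
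trivial.

In general, let $N$ be the order of $G$. The group $G$ acts freely on $C$, and
$f$ induces a map $f'\colon C/G\to B/G$ that is birational onto its image. This
image is fixed by no nonzero translation, because its preimage in $B$ is $f(C)$.
Lemma~\ref{L-scaling} shows that $f'$ is nondegenerate and that
$\chi(f)=N^{n-1}\chi(f')$. By Riemann--Hurwitz and the case already treated,
$$g-1\le N\bigl(n-2+\chi(f')\bigr)\le n-2+N^{n-1}\chi(f')=n-2+\chi(f).$$
The middle inequality holds because $(N-1)(n-2)\le N^{n-2}-1\le N^{n-1}-N$.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{T-cover}} and~{\rm\ref{T-geometric}(a)}]
Let $A_1$ and $A_2$ be complementary in $J$, with gluing number $\chi$. Let
$f\colon C\to B=J/A_2$ be the map from Section~\ref{S-gluing}, and let $D$ be the
normalization of $f(C)$. Then $f$ is the composition of a map $C\to D$, of degree
$d$ say, with a map $f'\colon D\to B$ that is birational onto its image. By
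Lemma~\ref{L-scaling} the map $f'$ is nondegenerate, and we have
$\lambda_f=d\lambda_{f'}$ and $\chi=d^{g_1}\chi(f')$.
Proposition~\ref{P-adjunction} shows that the genus $g_D$ of $D$ satisfies
$$g_D\le g_1-1+\chi/d^{g_1}.$$
If $d=1$ this says that $\chi\ge g_2+1$, and if $d>1$ we have $\chi\ge2^{g_1}$.
This proves Theorem~\ref{T-geometric}(a).

Over $\F_q$, apply this construction to the subvarieties $A_1'$ and $A_2'$ of
Lemma~\ref{L-divides}. A curve over a finite field has a divisor of degree $1$,
so we can define $f$, and hence $C\to D$, over $\F_q$. The kernel of
$\lambda_f=d\lambda_{f'}$ contains $A_1'[d]$ and is killed by $s$, so $d\mid s$.
Also $d^{g_1}\mid\chi$ and $\chi\mid t$. This gives (a) and (c) of
Theorem~\ref{T-cover}. Finally, $\Jac D$ surjects onto $B$, which is isogenous to
$A_1$, and this gives (b).
\end{proof}

\begin{proof}[Proof of Corollaries~{\rm\ref{C-powerfree}}
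              and~{\rm\ref{C-manypoints}}]
Under the hypotheses of Corollary~\ref{C-powerfree}, Theorem~\ref{T-cover} would
give both $d>1$ and $d=1$.

For Corollary~\ref{C-manypoints}, apply Theorem~\ref{T-cover} with $h_1=H$ and
$h_2=(x+m)^{g-n}$, and note that $t\mid R$. The real Weil polynomial of $D$
divides that of $C$ and is divisible by $H$, so it is $(x+m)^{g_D-n}H$. The
inequality $\#C(\F_q)\le d\cdot\#D(\F_q)$ therefore reads
$$q+1+gm-\delta\le d\,(q+1+g_Dm-\delta).$$
Now substitute $g_D\le n-1+R/d^n$.
\end{proof}

\section{An argument on theta divisors}
\label{S-theta}

On $A_1\times A_2$, the equation of the theta divisor is a sum of $\chi$
products. In this section we show that a suitable singular point of the theta
divisor makes a short sum impossible.

\begin{prop}
\label{P-theta}
Let $A_1$ and $A_2$ be nonzero complementary abelian subvarieties of $J$ with
gluing number $\chi$, and let $r$ be a positive integer. Suppose there is a line
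bundle $L$ on $C$ with
$$h^0(L)\ge r,\qquad h^1(L)\ge r,\qquad h^0(L)+h^1(L)\ge\max(g_1,g_2)+2r.$$
Then $\chi\ge2^r$.
\end{prop}

We will use Kempf's form of the Riemann singularity theorem~\cite{Kempf}, which
holds in every characteristic. Let $\eta$ be a line bundle of degree $g-1$ with
$h^0(\eta)=r$. Let $\alpha_1,\ldots,\alpha_r$ and $\beta_1,\ldots,\beta_r$ be
bases of $H^0(\eta)$ and $H^0(\Omega\otimes\eta^{-1})$. View the products
$\alpha_i\beta_j\in H^0(\Omega)$ as linear forms on the tangent space of
$\Pic^{g-1}C$. Then the theta divisor $\Theta\subset\Pic^{g-1}C$ has a local
equation at $\eta$ of the form
$$\det(\alpha_i\beta_j)+(\text{terms of degree greater than $r$}).$$

\begin{proof}[Proof of Proposition~{\rm\ref{P-theta}}]
Let $E$ and $E'$ be general effective divisors of degrees $h^0(L)-r$ and
$h^1(L)-r$. The line bundle $\eta=L(E'-E)$ has degree $g-1$. We have
$h^0(L(-E))=r$, so Riemann--Roch gives $h^1(L(-E))=h^1(L)$. It follows that
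$$H^0(\Omega\otimes\eta^{-1})=H^0(\Omega\otimes L^{-1}(-E')).$$
This space has dimension $r$, so $h^0(\eta)=r$ and $H^0(\eta)=H^0(L(-E))$. In
other words, all sections of $\Omega\otimes\eta^{-1}$ vanish on $E$, and all
sections of $\eta$ vanish on $E'$.

Let $\calP\subseteq H^0(\Omega)$ be the span of the products $\alpha_i\beta_j$.
Every form in $\calP$ vanishes on $E+E'$, which is a general divisor of degree at
least $\max(g_1,g_2)$. The forms that annihilate the tangent space $T_0A_1$ make
up a fixed space of dimension $g_2$, so no nonzero form in this space lies in
$\calP$. Therefore the map $T_0A_1\to\calP^*$ is surjective. For the same reason,
so is $T_0A_2\to\calP^*$.

Choose general points $P_1,\ldots,P_r$ on $C$. Choose the bases so that
$\alpha_i$ and $\beta_i$ vanish at $P_l$ exactly when $l\ne i$. Evaluation at
$P_l$, suitably scaled, is a linear form on $\calP$ that sends $\alpha_l\beta_l$
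to $1$ and every other $\alpha_i\beta_j$ to $0$. Let $u_l\in T_0A_1$ and
$v_l\in T_0A_2$ be vectors that induce this form. Choose a point $a(x)$ of $A_1$
with values in $k[[x_1,\ldots,x_r]]$, with $a(0)=0$, whose partial derivatives at
$0$ are the $u_l$. Choose a point $b(y)$ of $A_2$ in the same way, using the
$v_l$. By Kempf's theorem, every local equation of $\Theta$ at $\eta$, evaluated
at $\eta+a(x)+b(y)$, is a power series of the form
\begin{equation}
\label{EQ-leading}
\gamma\prod_{l=1}^r(x_l+y_l)+(\text{terms of degree greater than $r$}),
\qquad\gamma\ne0.
\end{equation}
Multiplication by a unit of $k[[x,y]]$ preserves this form.

Now pull $\calO(\Theta)$ back to $A_1\times A_2$ by the map
$(a,b)\mapsto\eta+a+b$. The pullback defines a product polarization, so it has
the form $L_1\boxtimes L_2$, and $h^0(L_1)=\chi$. By the K\"unneth formula, each
of its sections is a sum of at most $\chi$ products. Trivializing $L_1$ and $L_2$
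near the origins, we obtain a power series
$$\Phi(x,y)=\sum_{\nu=1}^{\chi}\phi_\nu(x)\psi_\nu(y)$$
that has the form~\eqref{EQ-leading}.

For subsets $S$ and $T$ of $\{1,\ldots,r\}$, let $c_{S,T}$ be the coefficient in
$\Phi$ of the monomial $\prod_{l\in S}x_l\prod_{l\notin T}y_l$. Our expression
for $\Phi$ shows that the $2^r\times2^r$ matrix $(c_{S,T})$ has rank at most
$\chi$. On the other hand, the monomial has degree $r+\#S-\#T$.
By~\eqref{EQ-leading} we have $c_{S,S}=\gamma$, and $c_{S,T}=0$ whenever
$\#S\le\#T$ and $S\ne T$. If we order the subsets by size, the matrix is
triangular and invertible. Thus $2^r\le\chi$.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{T-exponential}(a)}
              and~{\rm\ref{T-geometric}(b)}]
Let $r=\lceil n/c\rceil$, and let $L$ be the pullback of $\calO(r-1)$ from
$\PP^1$. Then $h^0(L)\ge r$ and $\deg L\le n-1$, so $h^1(L)\ge r+g-n$. Since
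$g-n=\max(g_1,g_2)$, Proposition~\ref{P-theta} shows that $\chi\ge2^r$. The
statement over $\F_q$ follows from Lemma~\ref{L-divides}.
\end{proof}

\section{An argument on normal bundles}
\label{S-normal}

Let $f\colon C\to B$ be nondegenerate, with $n=\dim B\ge2$. Let $M$ be the kernel
of the evaluation map $\calV\otimes\calO_C\to\Omega$. This is a subbundle of
$\calV\otimes\calO_C$ of rank $n-1$, and $H^0(M)=0$. At a general point it is the
conormal bundle of $f(C)$. In this section we show that $\chi(f)$ is large when
$M$ is sufficiently negative, and we use Proposition~\ref{P-theta} to supply the
negativity. For a vector bundle $E$ on $C$ we write $\mu_{\max}(E)$ for the
largest slope of a nonzero subbundle.

\subsection{Counting sections}

We bound the number of sections of a line bundle by restricting them to the
infinitesimal neighborhoods of a curve. This is a classical technique in the
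study of subvarieties with ample normal bundle; see~\cite{Hartshorne}.

\begin{prop}
\label{P-count}
Suppose $\mu>0$ is a real number such that $\mu_{\max}(\Sym^iM)\le-i\mu$ for all
$i\ge0$. Then $\chi(f)\ge n!\,\mu^{n-1}/n^n$.
\end{prop}

\begin{proof}
Let $\ell$ be as in Lemma~\ref{L-numbers}, let $a$ be a sufficiently divisible
positive integer, and let $L$ be a line bundle on $B$ of class $a\ell$. Then
$h^0(B,L)=a^n/\chi(f)$ and $\deg f^*L=an$.

Filter $H^0(B,L)$ by order of vanishing at the generic point of $f(C)$. A section
of order at least $i$ there has order at least $i$ at every point of $f(C)$, so
its $i$-th jet gives a regular section of $f^*L\otimes\Sym^i\calV$ on $C$. At a
general point this section lies in the subbundle $f^*L\otimes\Sym^iM$, and so it
lies in this subbundle everywhere. It is zero exactly when the original section
has order greater than $i$. Therefore
$$h^0(B,L)\le\sum_{i\ge0}h^0(C,f^*L\otimes\Sym^iM).$$

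A bundle $E$ with $\mu_{\max}(E)<0$ has no nonzero sections. Twisting down by
points, we see that $h^0(E)\le(z+1)\rank E$ whenever $z\ge0$ and
$\mu_{\max}(E)\le z$. It follows that
$$\frac{a^n}{\chi(f)}\le\sum_{0\le i\le an/\mu}\binom{i+n-2}{n-2}(an-i\mu+1)
  =\frac{(an)^n}{n!\,\mu^{n-1}}+O(a^{n-1}).$$
Letting $a$ tend to infinity proves the proposition.
\end{proof}

The next lemma is the only place where we need a hypothesis on the
characteristic.

\begin{lem}
\label{L-symmetric}
For all $i\ge0$ we have
$\mu_{\max}(\Sym^iM)\le i\,(\mu_{\max}(M)+\epsilon)$, where $\epsilon=0$ if $p=0$
and $\epsilon=(n-2)(2g-2)/(p-1)$ if $p>0$.
\end{lem}

\begin{proof}
In characteristic $0$, tensor products and symmetric powers of semistable bundles
are semistable. The lemma follows by applying this to the Harder--Narasimhan
factors of $M$.

Suppose $p>0$, and let $\mathrm{Fr}$ be the absolute Frobenius of $C$. If $E$ is
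semistable of rank $\rho$, then the Harder--Narasimhan slopes of $\mathrm{Fr}^*E$
differ from one another by at most $(\rho-1)(2g-2)$; see~\cite[Thm.~3.1]{Sun}.
Applying this to Harder--Narasimhan factors, we see that every bundle $E$ of rank
$n-1$ satisfies
$$\mu_{\max}(\mathrm{Fr}^*E)\le p\,\mu_{\max}(E)+(n-2)(2g-2).$$
Hence the pullback $M_j$ of $M$ by $\mathrm{Fr}^j$ satisfies
$\mu_{\max}(M_j)\le p^j(\mu_{\max}(M)+\epsilon)$. For large $j$ the
Harder--Narasimhan factors of $M_j$ are strongly semistable, which means that all
of their Frobenius pullbacks are semistable~\cite[Thm.~2.7]{Langer}. Tensor
products and symmetric powers of strongly semistable bundles are
semistable~\cite[Thm.~3.23]{RR}. For such $j$ we therefore have
$$p^j\mu_{\max}(\Sym^iM)\le\mu_{\max}(\Sym^iM_j)\le i\,\mu_{\max}(M_j),$$
and the lemma follows.
\end{proof}

\subsection{The exponential bound}

Paranjape and Ramanan~\cite{PR} proved that $M$ is semistable when $B=J$ by
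applying Clifford's theorem to the determinant of a subbundle. We follow their
idea, with Proposition~\ref{P-theta} in place of Clifford's theorem. This raises
their slope $2$ to $2.9$. What matters is that $2.9$ is larger than
$\mathrm{e}=2.718\ldots$, the base of the natural logarithm.

\begin{proof}[Proof of Theorems~{\rm\ref{T-exponential}(b)}
              and~{\rm\ref{T-geometric}(c)}]
By Lemma~\ref{L-divides} it is enough to prove Theorem~\ref{T-geometric}(c). We
may assume that $n=g_1\le g_2$, and we take $f\colon C\to J/A_2$, so that
$\chi(f)=\chi$.

Suppose that $\chi<2^{n/20}$. Theorem~\ref{T-geometric}(a) shows that $\chi\ge2$,
so $n>20$. Let $r$ be the least integer with $2^r>\chi$. Then $1\le r-1<n/20$.

\begin{claim}
Let $u$ be an integer with $r-1\le u<n$, and let $L$ be a line bundle on $C$ with
$h^0(L)\ge u+1$. Then $\deg L\ge2.9\,u$.
\end{claim}

To see this, first suppose that $h^1(L)<r$. Riemann--Roch and the inequality
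$g\ge2n$ give
$$\deg L\ge u+g-(r-1)\ge 3u-(r-1)+2(n-u)\ge 2u+n-2(r-1).$$
Next suppose that $h^1(L)\ge r$. Since $h^0(L)\ge r$ and $\chi<2^r$,
Proposition~\ref{P-theta} shows that $h^0(L)+h^1(L)\le g_2+2r-1$. Therefore
$$\deg L=2h^0(L)-\bigl(h^0(L)+h^1(L)\bigr)+g-1\ge2u+n-2(r-1).$$
In both cases $\deg L\ge2u+0.9\,n\ge2.9\,u$, and the claim is proved.

Now let $S$ be a subbundle of $M$ of rank $\rho$, where $1\le\rho<n$. The dual
bundle $S^*$ is a quotient of a trivial bundle. Since $C$ is a curve, $S^*$ is
generated by $\rho+1$ general sections. Dualizing, we get an exact sequence
$$0\to S\to\calO_C^{\rho+1}\to\det S^*\to0.$$
We have $H^0(S)=0$, so $h^0(\det S^*)\ge\rho+1$. By considering orders of
vanishing at a point, we deduce that $h^0((\det S^*)^{\otimes a})\ge a\rho+1$ for
all $a\ge1$.

Let $a$ be the least positive integer with $a\rho\ge r-1$. Either $a=1$ or
$a\rho<2(r-1)$, so $a\rho<n$. The claim, applied with $u=a\rho$, shows that
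$\deg S^*\ge2.9\,\rho$. Thus $\mu_{\max}(M)\le-2.9$.

Our hypothesis on $p$ shows that $\epsilon<1/12$ in Lemma~\ref{L-symmetric}. So
Proposition~\ref{P-count} applies with $\mu=2.9-1/12$. We have
$\mu>2.816>2^{1/20}\mathrm{e}$, and Stirling's inequality gives
$$\chi\ge\frac{n!\,\mu^{n-1}}{n^n}
   >\frac{\sqrt{2\pi n}}{\mu}\Bigl(\frac{\mu}{\mathrm{e}}\Bigr)^n>2^{n/20}.$$
This contradicts our assumption.
\end{proof}

\section{Examples}
\label{S-examples}

\subsection{The case $q=2$, $g=6$, $N=10$}
There is a genus-$6$ curve over $\F_2$ with $10$ points whose real Weil
polynomial is $(x-1)(x+2)(x^2+3x+1)^2$; see~\cite{Rigato}. Take
$h_1=(x-1)(x+2)$. Then $\Res(h_1,\rad h_2)=-5$, so $t=5$ and $d=1$.
Theorem~\ref{T-cover}(c) says that $g\le2-1+5$, and here equality holds.

\subsection{The case $q=2$, $g=12$, $N=15$}
Howe and Lauter~\cite{HL03,HL12} studied the question of whether a genus-$12$
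curve over $\F_2$ can have $15$ points. We do not settle this question, but
Theorem~\ref{T-cover} quickly excludes two of the polynomials that arise in their
analysis.

The first is
$$(x^2+x-3)(x^3+3x^2-3)(x^3+4x^2+3x-1)(x^4+4x^3+2x^2-5x-3).$$
Up to sign, the resultants of the quadratic factor with the other three factors
are $3$, $13$, and $9$. So by~\cite[Thm.~2]{HL03}, the value of $s$ for every
splitting is divisible by $3$ or by $13$, and the criteria for $s\le2$ do not
apply. There are no elliptic isogeny factors either. Take $h_1=x^3+3x^2-3$. Up to
sign, its resultants with the other three factors are $3$, $1$, and $3$, so
$t\mid9$. Since $g_1=3$ and $g_2=9$, Corollary~\ref{C-powerfree} shows that no
curve has this real Weil polynomial.

The second is
$$(x+1)^2(x+2)^2(x^2-2)(x^2+2x-2)^3.$$
Take $h_1=(x+1)^2$. Again $t\mid9$, and now $g_1=2$ and $g_2=10$. By
Theorem~\ref{T-cover}, a curve with this real Weil polynomial is a triple cover of
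a genus-$2$ curve $D$ with real Weil polynomial $(x+1)^2$. But $D$ would have $11$
points over $\F_4$, and a double cover of $\PP^1$ has at most $10$.

\end{document}
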